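\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\iu}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Berry phase of a flux quantum and\\ gap labelling for interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a gap labelling theorem for interacting lattice fermions in an aperiodic medium, in one and two dimensions and at any interaction strength. The density of a gapped chain lies in the group $\G$ that labels the gaps of free particles. The density of an invertible gapped state in the plane, with $b$ flux quanta per cell and Hall conductance $\sigma$, lies in $\sigma b+\G$. For a general gapped state in the plane, either an integer multiple of this relation holds, or flux insertion creates infinitely many inequivalent states. The proof extends the index of a pair of pure states to a line bundle over the hull of the medium.
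\end{abstract}

\section{Introduction}

The gap labelling theorem of Johnson and Moser~\cite{JM} and Bellissard~\cite{Bel} restricts the integrated density of states of a covariant Schr\"odinger operator in a spectral gap. If the medium has hull $X$ with invariant probability measure $\mu$, and $P_\xi$ is the Fermi projection in the configuration $\xi\in X$, then
\[
\int_X\operatorname{tr}\langle\delta_0,P_\xi\delta_0\rangle\dd\mu(\xi)\in\G ,
\]
where the group $\G$ depends only on the hull and its measure. For a quasicrystal, $\G$ is generated by the frequencies of finite patterns. This was proved in two dimensions in~\cite{vE} and in three in~\cite{BKL}; see~\cite{ADRS} for a discussion of higher dimensions. In the plane with $b$ magnetic flux quanta per cell, $\G$ is replaced by $\sigma b+\G$, where $\sigma$ is the Hall conductance~\cite{Wannier,DAZ,BM}.

Physically, the theorem lists the densities at which a medium can be an insulator. That question makes equally good sense for interacting particles, but there is then no Fermi projection to which K-theory could be applied. Else, Huang, Prem and Gromov~\cite{EHPG} have predicted, on field theoretic grounds, that the labels of quasicrystals survive interactions in the absence of topological order. The rigorous results known to us are perturbative~\cite{Mas,MMMTW}, or concern a fixed finite number of particles~\cite{MP}, or are filling constraints of Lieb--Schultz--Mattis type for translation invariant systems~\cite{AGL,Has,BBDF,Tas}. Approximation by periodic systems does not close this gap, because $\G$ is typically dense in $\R$ and so only an exact identity carries information.

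We establish the many-body theorem in dimensions one and two. Let $\bar n$ be the mean density of a continuous covariant family of gapped ground states. In one dimension $\bar n\in\G$. In two dimensions, for a minimal hull,
\begin{equation}\label{eq:main}
k\,(\bar n-\sigma b)\in\G ,
\end{equation}
where $k$ is the least number of flux quanta whose insertion is a local operation on the ground state. If the ground state is invertible for a single configuration, then $k=1$. The interaction need not be weak, the flux $b$ may be irrational, and no smoothness in $\xi$ is required.

Our starting point is the index of a pair of pure states of Bachmann, Shapiro and Tauber~\cite{BST}. They observe that if the state $\psi$ obtained by flux insertion is locally comparable to the ground state $\omega$, then $\psi$ is a line in the Hilbert space of $\omega$. The charge acts on that line by an integer, which is the Hall conductance. We let the translations act on the same line. As $\xi$ varies, the lines form a bundle over the hull, and its curvature can be computed exactly. Up to a coboundary it is the particle density, corrected by $b$ times the index. The mean curvature of such a bundle is an element of $\G$.

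The spectral gap and local comparability enter at different places. The gap alone suffices to move the flux and to compute its Berry phase. Local comparability is what makes that phase the curvature of a line bundle. We prove it for invertible states. For other states we do not prove that $k$ is finite, and the result is a dichotomy. We do not treat three dimensions, where the flux defect is a line.

That a vortex sees particles as magnetic flux is an old idea in physics~\cite{ASW,HW}, and it underlies heuristic derivations of filling constraints~\cite{PV,CZBVB}. The closest rigorous work is that of Artymowicz, Kapustin and Sopenko~\cite{AKS}. They identify the Thouless pump of a smooth family of invertible planar states with the Berry curvature of a fluxon, and deduce that it is quantized. Their parameter space is a manifold, and translations play no part. The relation between $\sigma$, flux insertion and anyons is developed in~\cite{KS,BCFO,BSSW,Frac}; in particular the statement $k\sigma\in\Z$, which we recover, is not new.

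Here is the plan. Section~\ref{sec:abstract} defines $\G$ and proves a labelling theorem for pairs of pure states of a C*-algebra. Section~\ref{sec:fermions} applies it to lattice fermions; the main results are Theorems~\ref{thm:1d} and~\ref{thm:main}. Section~\ref{sec:examples} spells them out for quasicrystals, quasi-periodic media and crystals.

\section{Abstract labelling theory}\label{sec:abstract}

\subsection{The group of labels}

Let $d\in\{1,2\}$. A \emph{hull} is a compact metric space $X$ with commuting homeomorphisms $T_1,\dots,T_d$ and an invariant probability measure $\mu$. It is \emph{minimal} if every orbit is dense.

\begin{defn}[labels]\label{def:G}
The group $\G$ consists of the numbers $\int F\dd\mu$, where $F\in C(X,\R)$ has the following property.
\begin{itemize}
\item If $d=1$: there is a continuous $u:X\to U(1)$ with $u\circ T_1=\ee^{2\pi\iu F}u$.
\item If $d=2$: there are a Hermitian line bundle $L$ over $X$ and unitary bundle maps $t_j$ covering $T_j$, such that $t_1t_2=\ee^{2\pi\iu F(\xi)}t_2t_1$ on each fibre $L_\xi$.
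\end{itemize}
\end{defn}

Tensor products and duals show that $\G$ is a group. In the standard examples it is the group of free gap labels.

\begin{example}[quasicrystals]\label{ex:cantor}
If $X$ is totally disconnected, then $\G$ is the frequency module
\[
\G=\Big\{\int F\dd\mu: F\in C(X,\Z)\Big\}.
\]
Indeed, line bundles on $X$ are trivial, and continuous $U(1)$-valued functions have continuous logarithms. So every admissible $F$ is an integer-valued function plus terms $\theta\circ T_j-\theta$, which have mean zero. Conversely, integer-valued $F$ are admissible with trivial data.
\end{example}

\begin{example}[quasi-periodic media]\label{ex:torus}
Let $X=\R^p/\Z^p$ and $T_j\xi=\xi+a_j$ with $a_j\in\R^p$. Then $\G$ is generated by $1$, the components of the $a_j$ and, if $d=2$, the $2\times2$ minors of the matrix $(a_1,a_2)$.

For $d=1$, write $u=\ee^{2\pi\iu(m\cdot\xi+\theta(\xi))}$ with $m\in\Z^p$ and $\theta$ continuous and real. For $d=2$, equip $L$ with a connection of constant curvature $2\pi c$, where $c$ is an integer alternating form. Parallel transport along $a_j$ gives lifts $t_j$ with $F=\pm c(a_1,a_2)$. Any other lifts differ from these by functions $\ee^{2\pi\iu(m_j\cdot\xi+\theta_j(\xi))}$, which changes $\int F\dd\mu$ by $m_1\cdot a_2-m_2\cdot a_1$ modulo $\Z$. All $c,m_1,m_2$ occur.
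\end{example}

\subsection{Pairs of pure states over a hull}

In this subsection $d=2$ and $X$ is minimal. Let $\cA$ be the closure of an increasing sequence of finite-dimensional unital C*-algebras $\cA_r$. Let $\rho_\phi$ be a strongly continuous group of automorphisms with $\rho_{2\pi}=\mathrm{id}$. Let $\tau_1,\tau_2$ be automorphisms which commute with $\rho$ and satisfy
\begin{equation}\label{eq:magnetic}
\tau_2\tau_1=\tau_1\tau_2\,\rho_{2\pi b}
\end{equation}
for some $b\in\R$. We write $\Ad_u(a)=u^*au$, also when $u$ is not unitary.

Following~\cite{BST}, two pure states $\omega,\psi$ are \emph{locally comparable} if $\psi=\omega\circ\Ad_u$ for a unitary $u\in\cA$. By Kadison's transitivity theorem, this holds if and only if $\psi$ is a vector state in the GNS representation $(\cH,\pi,\Omega)$ of $\omega$. As $\pi$ is irreducible, the vector spans a unique line $L\subset\cH$.

Suppose in addition that both states are $\rho$-invariant. Define the charge $\mathsf Q$ by $\ee^{\iu\phi\mathsf Q}\pi(a)\Omega=\pi(\rho_\phi(a))\Omega$. This unitary group is $2\pi$-periodic and preserves $L$. Hence $\mathsf Q$ acts on $L$ by an integer, the \emph{index} $\cN(\psi,\omega)$. This is the GNS form of the index of~\cite{BST}.

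\begin{defn}[mobile pair]
A \emph{mobile pair} consists of weak*-continuous families $\omega_\xi,\psi_\xi$ of $\rho$-invariant pure states and norm-continuous families $u_1(\xi),u_2(\xi)$ of $\rho$-invariant unitaries, such that
\[
\omega_{T_j\xi}\circ\tau_j=\omega_\xi,\qquad \psi_{T_j\xi}\circ\tau_j=\psi_\xi\circ\Ad_{u_j(\xi)} .
\]
\end{defn}

One should think of $\psi_\xi$ as a defect which $u_j$ moves by one step. The two ways across a plaquette are
\[
u_{12}(\xi)=\tau_2^{-1}\big(u_1(T_2\xi)\big)\,u_2(\xi),\qquad
u_{21}(\xi)=\tau_1^{-1}\big(u_2(T_1\xi)\big)\,u_1(\xi).
\]
They take $\psi_\xi$ to $\psi_{T_1T_2\xi}\circ\tau_1\tau_2$ and to $\psi_{T_1T_2\xi}\circ\tau_2\tau_1$. These states are equal by~\eqref{eq:magnetic}. By purity, any vector $\Psi$ representing $\psi_\xi$ in an irreducible representation therefore satisfies
\begin{equation}\label{eq:berry}
\pi(u_{12})\Psi=\beta(\xi)\,\pi(u_{21})\Psi,\qquad \beta(\xi):=\psi_\xi(u_{21}^*u_{12})\in U(1).
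\end{equation}
We call $\beta$ the \emph{Berry phase} of the pair.

\begin{thm}[Labels of a mobile pair]\label{thm:abstract}
Suppose that the states of a mobile pair are locally comparable for all $\xi$ in a non-meagre set. Then:
\begin{enumerate}
\item[(i)] They are locally comparable for every $\xi\in X$.
\item[(ii)] The integer $\nu=\cN(\psi_\xi,\omega_\xi)$ does not depend on $\xi$.
\item[(iii)] If $\beta=\ee^{2\pi\iu F}$ with $F\in C(X,\R)$, then $\int F\dd\mu-\nu b\in\G$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in Lemma~\ref{lem:uniform} below. Let $(\cH_\xi,\pi_\xi,\Omega_\xi)$ be the GNS triple of $\omega_\xi$, let $L_\xi$ be the line of $\psi_\xi$, and let $P_\xi$ be the projection onto $L_\xi$. Set $s_a(\xi)=P_\xi\pi_\xi(a)\Omega_\xi$. The same lemma shows that all functions $\xi\mapsto\langle s_a(\xi),s_{a'}(\xi)\rangle$ are continuous. By cyclicity, at every point some $s_a$ is non-zero. So the $s_a$ are local frames with continuous transition functions, and $L$ is a Hermitian line bundle.

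Define unitaries $W_j:\cH_\xi\to\cH_{T_j\xi}$ by $W_j\pi_\xi(a)\Omega_\xi=\pi_{T_j\xi}(\tau_j(a))\Omega_{T_j\xi}$, and let
\[
t_j=W_j\,\pi_\xi(u_j(\xi)) .
\]
Then $t_jL_\xi=L_{T_j\xi}$. The map $t_j$ is continuous, since
\[
\langle s_{a'}(T_j\xi),t_js_a(\xi)\rangle=\langle s_{a''}(\xi),s_a(\xi)\rangle,\qquad a''=u_j(\xi)^*\tau_j^{-1}(a'),
\]
and $a''$ is norm-continuous in $\xi$.

(ii) Let $\nu_0$ be the index at $\xi_0$. Taking a Fourier component, we find $a$ with $s_a(\xi_0)\neq0$ and $\rho_\phi(a)=\ee^{\iu\nu_0\phi}a$. For $\xi$ near $\xi_0$ we still have $s_a(\xi)\ne0$. So $L_\xi$ is not orthogonal to the eigenspace $\mathsf Q=\nu_0$, and the index is locally constant. It is invariant under $T_j$ because $t_j$ intertwines the charges. By minimality it is constant.

(iii) The definitions give $t_1t_2=W_1W_2\pi_\xi(u_{12})$ and $t_2t_1=W_2W_1\pi_\xi(u_{21})$, while~\eqref{eq:magnetic} gives $W_1W_2=W_2W_1\ee^{-2\pi\iu b\mathsf Q}$. Since $\pi_\xi(u_{21})$ commutes with $\mathsf Q$, equation~\eqref{eq:berry} yields
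\[
t_1t_2=\ee^{2\pi\iu(F(\xi)-\nu b)}\,t_2t_1\qquad\text{on }L_\xi .
\]
Thus $F-\nu b$ is admissible in Definition~\ref{def:G}.
\end{proof}

For $r\in\mathbb N$ and $\delta>0$, let $Z(r,\delta)$ be the set of $\xi$ for which some contraction $a\in\cA_r$ satisfies $\|\psi_\xi-\omega_\xi\circ\Ad_a\|\le\delta$. We call $a$ a \emph{witness}. The pair is \emph{uniform} if for every $\delta$ there is an $r$ with $Z(r,\delta)=X$.

\begin{lem}\label{lem:uniform}
For a mobile pair:
\begin{enumerate}
\item[(a)] Each $Z(r,\delta)$ is closed.
\item[(b)] If the states are locally comparable on a non-meagre set, the pair is uniform.
\item[(c)] If the pair is uniform, the states are locally comparable for all $\xi$, and $\langle s_{a}(\xi),s_{a'}(\xi)\rangle$ is continuous in $\xi$ for all $a,a'\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\xi_n\to\xi$ with witnesses $c_n$. The unit ball of $\cA_r$ is compact, so $c_n\to c$ along a subsequence. The norm of a functional is weak*-lower semicontinuous. Hence $c$ is a witness for $\xi$.

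(b) Fix $\delta$. Every unitary is a norm limit of contractions in $\bigcup_r\cA_r$, so $\bigcup_rZ(r,\delta)$ is non-meagre. By (a), some $Z(r,\delta)$ contains a non-empty open set $O$. By minimality, finitely many translates $T^xO$ cover $X$. For each of these $x$, iterating the definition of a mobile pair gives an automorphism $\tau$ and a norm-continuous family of unitaries $u(\xi)$ with
\[
\omega_{T^x\xi}\circ\tau=\omega_\xi,\qquad \psi_{T^x\xi}\circ\tau=\psi_\xi\circ\Ad_{u(\xi)} .
\]
If $c$ is a witness for $\xi\in O$, then $\psi_{T^x\xi}$ is within $\delta$ of $\omega_{T^x\xi}\circ\Ad_{\tau(u(\xi)c)}$. The contractions $\tau(u(\xi)c)$ lie in a norm-compact set. So they are all within $\delta$ of the unit ball of a single $\cA_{r'}$, and $Z(r',3\delta)=X$.

(c) The pure state $\psi_\xi$ is a norm limit of $\pi_\xi$-normal functionals, hence a vector state of $\pi_\xi$. In an irreducible representation, the norm of a normal functional is the trace norm of its density. Therefore a witness $c$ for $\xi\in Z(r,\delta)$ satisfies
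\[
\big|\langle s_a(\xi),s_{a'}(\xi)\rangle-\omega_\xi(a^*c)\,\omega_\xi(c^*a')\big|\le\delta\|a\|\|a'\| .
\]
Let $\xi_n\to\xi$, and choose $r$ with $Z(r,\delta)=X$. As in (a), every subsequence has a further subsequence whose witnesses converge to a witness for $\xi$. Hence
\[
\limsup_n\big|\langle s_a(\xi_n),s_{a'}(\xi_n)\rangle-\langle s_a(\xi),s_{a'}(\xi)\rangle\big|\le2\delta\|a\|\|a'\|,
\]
and $\delta$ is arbitrary.
\end{proof}

\section{Interacting fermions}\label{sec:fermions}

\subsection{Construction overview and comparison with previous work}

We first use the gap to replace the charge $Q_x$ by a dressed charge $q_x$ of which the ground state is an eigenvector. This device goes back to~\cite{HWen,Kit}, and we use it as in~\cite{BBDF,KS}. In one dimension, a $2\pi$ rotation by the dressed charge of a half-line is an element of the algebra. Its eigenvalue is the function $u$ of Definition~\ref{def:G}. This is a covariant form of the twist arguments of~\cite{AGL,Tas}.

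In two dimensions, the rotation by the dressed charge of a half-plane acts along a line. Cutting it off inserts a flux at the end of a half-line, as in~\cite{KS,BBR,BST}. We choose a cut-off for which the insertion is an autonomous flow, with a generator that is affine in the height of the line. The Berry phase can then be computed without error terms (Proposition~\ref{prop:mobile}). It remains to identify the index with the Hall conductance (Proposition~\ref{prop:hall}) and to check local comparability for invertible states (Proposition~\ref{prop:inv}). These last two steps adapt arguments of~\cite{KS,BBR} to our cut-off.

\subsection{Algebraic framework}

Let $\cA$ be the CAR algebra over $\ell^2(\Z^d)\otimes\mathbb C^N$, with generators $a_{x,i}$. We use the sup norm on $\Z^d$. Let $\cA_{x,r}$ be the algebra of the ball of radius $r$ around $x$, and $\cA_r=\cA_{0,r}$. The charge at $x$ is $Q_x=\sum_ia_{x,i}^*a_{x,i}$. For $S\subset\Z^d$, the formal sum $Q_S=\sum_{x\in S}Q_x$ generates the on-site rotations $\rho^S_\phi$, and $\rho=\rho^{\Z^d}$. The magnetic translations are
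\[
\tau_1(a^*_{x,i})=a^*_{x+e_1,i},\qquad \tau_2(a_{x,i}^*)=\ee^{2\pi\iu bx_1}a^*_{x+e_2,i}.
\]
They satisfy~\eqref{eq:magnetic}. For $d=1$ there is only $\tau_1$.

\paragraph{Locality.} A function $g$ is \emph{rapid} if it is non-increasing and decays faster than any power. An element $a$ is \emph{$g$-localized at $x$} if $\|a\|\le g(0)$ and $\dist(a,\cA_{x,r})\le g(r)$ for all $r$. A \emph{$0$-chain} is a family $F=(F_x)$ of even self-adjoint elements, with $F_x$ $g$-localized at $x$ for one rapid $g$. It generates a flow $\alpha^F_t$ with derivation $\sum_x\iu[F_x,\cdot\,]$, and the flow depends only on this derivation. We use two standard consequences of the Lieb--Robinson bound~\cite{NSY,KSN}, for times in a bounded interval.
\begin{itemize}
\item[(L1)] If $a$ is $g'$-localized at $x$, then $\alpha_t^F(a)$ is $g''$-localized at $x$, with a rapid $g''$ depending only on $g$, $g'$ and the time interval. This also holds for time-dependent $0$-chains.
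\item[(L2)] For such $a$ and two $0$-chains $F,F'$, Duhamel's formula and (L1) give
\[
\|\alpha^F_t(a)-\alpha_t^{F'}(a)\|\le\sum_z\min\{C\|F_z-F_z'\|,\ \tilde g(|z-x|)\}
\]
with $\tilde g$ rapid.
\end{itemize}
We write $O(r^{-\infty})$ for a quantity bounded in norm by a rapid function of $r$, uniformly in $\xi$, in the regions, and in bounded parameters. By (L2), if $F_z-F'_z=O(\dist(z,S)^{-\infty})$, then the two evolutions of $a$ differ by $O(\dist(x,S)^{-\infty})$. Also, if $0$-chains with a common $g$ converge term by term, their flows converge strongly.

\paragraph{Insulators.} We now fix the class of systems.

\begin{defn}\label{def:insulator}
An \emph{insulator} over the hull $X$ is a family $(H_\xi,\omega_\xi)$ with the following properties.
\begin{enumerate}
\item $H_\xi$ is a $0$-chain with exponentially decaying $g$, independent of $\xi$. Its terms are $\rho$-invariant, norm-continuous in $\xi$, and satisfy $\tau_j(H_{\xi,x})=H_{T_j\xi,x+e_j}$.
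\item $\omega_\xi$ is a weak*-continuous family of $\rho$-invariant pure states, and $\omega_{T_j\xi}\circ\tau_j=\omega_\xi$.
\item There is $\Delta>0$ such that $\omega_\xi(a^*[H_\xi,a])\ge\Delta\big(\omega_\xi(a^*a)-|\omega_\xi(a)|^2\big)$ for all $\xi$ and all local $a$.
\end{enumerate}
Its \emph{density} is $\bar n=\int\omega_\xi(Q_0)\dd\mu(\xi)$.
\end{defn}

Condition 3 says that the GNS Hamiltonian has a simple ground state $\Omega_\xi$ and a gap $\Delta$. If each $H_\xi$ has a unique ground state, condition 2 is automatic, since limits and symmetry images of ground states are ground states. We often omit $\xi$ from the notation.

\paragraph{Dressed charges.}

\begin{lem}\label{lem:dress}
There are $\rho$-invariant self-adjoint elements $K_{xz}=-K_{zx}$, covariant and norm-continuous in $\xi$, such that $K_{xz}$ is $g(|x-z|+\cdot\,)$-localized at $x$ for one rapid $g$, and
\[
q_x:=Q_x-\sum_zK_{xz}\qquad\text{satisfies}\qquad\pi(q_x)\Omega=\omega(Q_x)\,\Omega .
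\]
\end{lem}

\begin{proof}
Let $\eta$ be a real Schwartz function with $\int\eta=1$ whose Fourier transform is supported in $(-\Delta,\Delta)$. The currents $J_{xz}=\iu[H_z,Q_x]-\iu[H_x,Q_z]$ are antisymmetric, and $\sum_zJ_{xz}=\iu[H,Q_x]$ because $H_x$ is $\rho$-invariant. Set
\[
K_{xz}=-\int\eta(t)\int_0^t\alpha^H_{t'}(J_{xz})\dd t'\dd t .
\]
Then $q_x=\int\eta(t)\alpha_t^H(Q_x)\dd t$, and the eigenvalue equation follows from the spectral theorem. Localization and continuity follow from the Lieb--Robinson bound with linear light cone for $H$~\cite{NSY}.
\end{proof}

For $S\subset\Z^d$ let $K_S=\sum_{x\in S,z\notin S}K_{xz}$. By antisymmetry, $\sum_{x\in S}q_x=Q_S-K_S$. This is an identity of operators for finite $S$, and of derivations in general. The lemma gives $\omega([q_x,a])=0$ for all $a$. So for bounded real $f$, the flow of the $0$-chain $(f(x)q_x)$ preserves $\omega$. If $\alpha_t$ is such a flow, then $\alpha_t(q_x)$ has the same mean and the same vanishing variance as $q_x$, that is,
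\begin{equation}\label{eq:eigen}
\pi(\alpha_t(q_x))\,\Omega=\omega(Q_x)\,\Omega .
\end{equation}

\subsection{Chains}

\begin{thm}\label{thm:1d}
The density of a one-dimensional insulator belongs to $\G$.
\end{thm}

\begin{proof}
For $j\in\{0,1\}$ the sum $K^j=K_{[j,\infty)}$ converges in $\cA$. Let $D^j_n=Q_{[j,n]}-K^j$. The unitary $V^j_n(\phi)=\ee^{\iu\phi D_n^j}\ee^{-\iu\phi Q_{[j,n]}}$ solves
\[
\partial_\phi V^j_n=-\iu V^j_n\,\rho^{[j,n]}_\phi(K^j).
\]
The generator converges in norm as $n\to\infty$, uniformly in $\xi$. Hence $V^j=\lim_n\ee^{2\pi\iu D_n^j}$ exists and is norm-continuous in $\xi$. It implements the flow of $(q_x)_{x\ge j}$ at time $2\pi$, so it preserves $\omega$. By purity, $\Omega$ is an eigenvector of $\pi(V^j)$. Thus $u(\xi)=\omega_\xi(V^1_\xi)$ is a continuous $U(1)$-valued function, and covariance gives $u(T_1\xi)=\omega_\xi(V^0_\xi)$.

We have $D_n^0-D^1_n=q_0$. So $\ee^{\iu\phi D_n^0}\ee^{-\iu\phi D_n^1}$ converges to the solution of $y'=\iu y\,\alpha_\phi(q_0)$ with $y(0)=1$, where $\alpha$ is the flow of $(q_x)_{x\geq1}$. By~\eqref{eq:eigen}, $\pi(y(\phi))\Omega=\ee^{\iu\phi\omega(Q_0)}\Omega$. Since $V^0=y(2\pi)V^1$, we conclude that $u(T_1\xi)=\ee^{2\pi\iu\omega_\xi(Q_0)}u(\xi)$.
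\end{proof}

\subsection{Moving a magnetic flux}

From now on $d=2$. For $\Lambda\subset\Z^2$, let
\[
q^\Lambda_x=Q_x-\sum_{z\in\Lambda}K_{xz}\quad(x\in\Lambda),\qquad q_x^\Lambda=0\quad(x\notin\Lambda).
\]
Let $U=\{x_2\ge1\}$ and $\ell=\{x_2=0\}$. For $s\in[0,1]$ put $f_s=1_U+s1_\ell$. We denote by $\alpha^{\Lambda,s}_\phi$ the flow of
\begin{equation}\label{eq:D}
D^{\Lambda,s}=\sum_xf_s(x)q_x^\Lambda=\sum_{x\in\Lambda}f_s(x)Q_x-\frac12\sum_{x,z\in\Lambda}\big(f_s(x)-f_s(z)\big)K_{xz}.
\end{equation}
In particular $\alpha^{\Z^2,s}$ preserves $\omega$. We need the two half-planes $\Lambda_0=\{x_1\ge1\}$ and $\Lambda_1=\{x_1\ge0\}$.

\begin{defn}[flux insertion]
The insertion of one flux quantum is the automorphism $\gamma_\xi=\alpha^{\Lambda_0,0}_{-2\pi}$. The state with $k$ flux quanta is $\omega_\xi\circ\gamma_\xi^k$.
\end{defn}

Let $C=\Lambda_0\cap U$, and let $h=\ell\cap\Lambda_0$ be the positive horizontal half-line. Applying (L2) to the two expressions in~\eqref{eq:D}, we find for $a$ localized at $x$
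\begin{align}
\alpha^{\Lambda_0,0}_\phi(a)&=\alpha_\phi^{\Z^2,0}(a)+O(x_1^{-\infty})\qquad(x_1>0),\label{eq:along}\\
\alpha^{\Lambda_0,0}_\phi(a)&=\rho^C_\phi(a)+O(\dist(x,h)^{-\infty}).\label{eq:away}
\end{align}
Since $\rho^C_{2\pi}=\mathrm{id}$, local observables far from the origin do not distinguish $\omega\circ\gamma^k$ from $\omega$.

\begin{prop}\label{prop:mobile}
For every $k\ge1$, the states $\omega_\xi$ and $\psi_\xi=\omega_\xi\circ\gamma_\xi^k$ form a mobile pair. Its Berry phase is $\ee^{2\pi\iu F}$, where $F\in C(X,\R)$ and $\int F\dd\mu=k\bar n$.
\end{prop}

\begin{proof}
Let $\Phi=2\pi k$. For $j\in\{0,1\}$ set $\gamma_{j,s}=\alpha_{-\Phi}^{\Lambda_j,s}$ and $\psi_{j,s}=\omega\circ\gamma_{j,s}$, so that $\psi=\psi_{0,0}$. These states are pure, $\rho$-invariant and weak*-continuous in $(\xi,s)$. Covariance gives
\begin{equation}\label{eq:cov}
\psi_{0,s}^{T_1\xi}\circ\tau_1=\psi^\xi_{1,s},\qquad \psi^{T_2\xi}_{j,0}\circ\tau_2=\psi^\xi_{j,1}.
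\end{equation}
We approximate $\Lambda_0$ and $\Lambda_1$ by the rectangles
\[
R_0=[1,n_1]\times[-n_2,n_3],\qquad R_1=[0,n_1]\times[-n_2,n_3].
\]
All limits below are for $n_1,n_2,n_3\to\infty$ independently, and are uniform in $\xi$ and $s$. The operators constructed are therefore norm-continuous in $(\xi,s)$. They are also $\rho$-invariant.

\emph{Step 1: the derivative in $s$.} Let $Y_j(s)=\exp(\iu\Phi D^{R_j,s})$. Then $Y_j^*aY_j\to\gamma_{j,s}(a)$ and $Y_jaY_j^*\to\gamma_{j,s}^{-1}(a)$. Duhamel's formula gives
\[
\partial_sY_j=\iu Y_j\sum_{x\in\ell}c_x^{R_j},\qquad c_x^\Lambda:=\int_0^\Phi\alpha_{-\phi}^{\Lambda,s}(q_x^\Lambda)\dd\phi .
\]
By (L1), $c_x^\Lambda$ is localized at $x$, uniformly in $\Lambda$. Write $G_x=c_x^{\Z^2}$. By~\eqref{eq:eigen},
\begin{equation}\label{eq:G}
\pi(G_x)\Omega=\Phi\,\omega(Q_x)\,\Omega .
\end{equation}
By (L2), for $x\in\ell$,
\[
c_x^{R_j}\to c_x^{\Lambda_j},\qquad c_x^{R_1}-c_x^{R_0}=O(|x|^{-\infty}),\qquad c_x^{\Lambda_j}-G_x=O(|x|^{-\infty})\quad(x\in\Lambda_j).
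\]
So the sum $E_j(s)=\sum_{x\in\ell\cap\Lambda_j}(c_x^{\Lambda_j}-G_x)$ converges in $\cA$, and by dominated convergence
\begin{equation}\label{eq:diff}
\sum_{x\in\ell}\big(c_x^{R_1}-c_x^{R_0}\big)\longrightarrow G_0+E_1-E_0 .
\end{equation}

\emph{Step 2: vertical motion.} For local $a$,
\[
\partial_s\,\omega(Y_j^*aY_j)=\sum_{x\in\ell}\omega\big(\iu[Y_j^*aY_j,c_x^{R_j}]\big),
\]
and the terms are $O(|x|^{-\infty})$. We pass to the limit. The $G_x$ do not contribute, by~\eqref{eq:G}, and so
\[
\partial_s\psi_{j,s}(a)=\omega\big(\iu[\gamma_{j,s}(a),E_j]\big)=\psi_{j,s}\big(\iu[a,\tilde E_j]\big),\qquad \tilde E_j:=\gamma_{j,s}^{-1}(E_j)-\omega(E_j).
\]
As $\tilde E_j$ is bounded, the integrated form of this equation extends to all $a\in\cA$. Define the unitary $v_j(s)$ by $\partial_sv_j=\iu\tilde E_jv_j$ and $v_j(0)=1$. Then $\psi_{j,s}(v_jav_j^*)$ is constant in $s$. Hence
\begin{equation}\label{eq:v}
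\psi_{j,s}=\psi_{j,0}\circ\Ad_{v_j(s)},\qquad \psi_{j,s}(\tilde E_j)=0 .
\end{equation}

\emph{Step 3: horizontal motion.} We claim that $Y_1(s)Y_0(s)^*$ converges in norm to a unitary $w(s)$.

First let $s=0$. Put $S_j=R_j\cap U$, and let $\kappa_j$ be the sum of $K_{xz}$ over $x\in S_j$ and $z\in R_j\setminus U$. Then $D^{R_j,0}=Q_{S_j}-\kappa_j$. The unitaries $V_j(\phi)=\ee^{\iu\phi D^{R_j,0}}\ee^{-\iu\phi Q_{S_j}}$ satisfy $V_j(\Phi)=Y_j(0)$, and
\[
\partial_\phi(V_1V_0^*)=-\iu\,(V_1V_0^*)\;V_0\big(\rho_\phi^{S_1}(\kappa_1)-\rho_\phi^{S_0}(\kappa_0)\big)V_0^* .
\]
The difference in brackets is a sum over pairs $x\in U$, $z\notin U$. The contribution of a pair is $O(|x-z|^{-\infty})$, and $|x_2|,|z_2|\le|x-z|$. It is also $O(|x_1|^{-\infty})$, because $R_0$ and $R_1$ differ only in the column $x_1=0$. Thus it is $O((|x|+|z|)^{-\infty})$. Each contribution converges, so the difference converges in norm. Conjugation by $V_0$ is $\alpha^{R_0,0}_\phi\circ\rho^{S_0}_{-\phi}$, which converges strongly. Therefore $V_1V_0^*$ converges, and the claim holds at $s=0$.

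For general $s$, Step 1 gives
\[
\partial_s(Y_1Y_0^*)=\iu\,(Y_1Y_0^*)\;Y_0\sum_{x\in\ell}\big(c_x^{R_1}-c_x^{R_0}\big)Y_0^* .
\]
By~\eqref{eq:diff} the generator converges. This proves the claim, and shows that
\begin{equation}\label{eq:w}
\psi_{1,s}=\psi_{0,s}\circ\Ad_{w(s)},\qquad \partial_sw=\iu w\,\gamma_{0,s}^{-1}(G_0+E_1-E_0).
\end{equation}

\emph{Step 4: the plaquette.} By~\eqref{eq:cov}, \eqref{eq:v} and~\eqref{eq:w}, the unitaries $u_1=w(0)$ and $u_2=v_0(1)$ make the pair mobile. Our constructions are covariant, so
\[
w^{T_2\xi}(0)=\tau_2\big(w^\xi(1)\big),\qquad v_0^{T_1\xi}(1)=\tau_1\big(v_1^\xi(1)\big).
\]
Consequently $u_{12}=w(1)v_0(1)$ and $u_{21}=v_1(1)w(0)$.

We work in the GNS representation of $\psi$, with cyclic vector $\Psi$, and omit the symbol for the representation. Let $\Psi_0(s)=v_0(s)\Psi$ and $\Psi_1(s)=v_1(s)w(0)\Psi$. By~\eqref{eq:v}, $\Psi_j(s)$ represents $\psi_{j,s}$ and $\langle\Psi_j,\partial_s\Psi_j\rangle=0$. The vector $w(s)\Psi_0(s)$ also represents $\psi_{1,s}$. Hence
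\[
w(s)\Psi_0(s)=\ee^{\iu\theta(s)}\Psi_1(s)
\]
with $\theta$ real and $C^1$, $\theta(0)=0$, and $\beta=\ee^{\iu\theta(1)}$. We differentiate and take the scalar product with $w\Psi_0$. By~\eqref{eq:w} and~\eqref{eq:G},
\[
\theta'(s)=-\iu\,\psi_{0,s}(w^*\partial_sw)=\Phi\,\omega(Q_0)+\omega(E_1)-\omega(E_0).
\]
Let $\chi(\xi)=\frac1{2\pi}\int_0^1\omega_\xi(E_0^\xi(s))\dd s$, a continuous function. Since $E_0^{T_1\xi}=\tau_1(E_1^\xi)$,
\[
F(\xi):=\frac{\theta(1)}{2\pi}=k\,\omega_\xi(Q_0)+\chi(T_1\xi)-\chi(\xi).
\]
This function has mean $k\bar n$.
\end{proof}

\subsection{Many-body gap labels}

The \emph{Hall conductance}, in units of $e^2/h$, is the mean of the usual many-body expression~\cite{BBDF,KS}:
\[
\sigma=\int\sigma_\xi\dd\mu(\xi),\qquad\sigma_\xi=2\pi\iu\,\omega_\xi\big([K_{\Lambda_0},K_U]\big).
\]
The commutator, expanded term by term, is an absolutely convergent sum localized at the origin.

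\begin{defn}[invertible]
A state $\omega$ is \emph{invertible} if there is an even state $\omega'$ on a second CAR algebra $\cA'$ over $\ell^2(\Z^2)\otimes\mathbb C^{N'}$ such that $\omega\hat\otimes\omega'=\omega_0\circ\alpha$. Here $\omega_0$ is an even pure product state on $\hat\cA=\cA\hat\otimes\cA'$, and $\alpha$ is the finite-time flow of a time-dependent $0$-chain.
\end{defn}

No symmetry or covariance is required of $\omega'$ or $\alpha$.

\begin{defn}[order of the flux quantum]
The \emph{order} $k_*$ is the least $k\geq1$ such that $\omega_\xi$ and $\omega_\xi\circ\gamma^k_\xi$ are locally comparable for a non-meagre set of $\xi$. If there is no such $k$, we set $k_*=\infty$.
\end{defn}

\begin{thm}\label{thm:main}
Consider a two-dimensional insulator over a minimal hull.
\begin{enumerate}
\item[(i)] \emph{Gap labelling}: If $k_*<\infty$, then $k_*\sigma\in\Z$ and $k_*(\bar n-\sigma b)\in\G$.
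\item[(ii)] \emph{Invertible states}: If $\omega_\xi$ is invertible for one $\xi$, then $k_*=1$. In particular $\sigma\in\Z$ and $\bar n\in\sigma b+\G$.
\item[(iii)] \emph{Sectors}: For a residual set of $\xi$, the states $\omega_\xi\circ\gamma_\xi^k$, $k\in\Z$, fall into exactly $k_*$ unitary equivalence classes.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition~\ref{prop:mobile} and Theorem~\ref{thm:abstract}, we have $k_*\bar n-\nu b\in\G$, where $\nu\in\Z$ is the index. Proposition~\ref{prop:hall} below gives $\nu=k_*\sigma$.

(ii) By Proposition~\ref{prop:inv} below, the pair with $k=1$ is uniform. Lemma~\ref{lem:uniform}(c) then gives $k_*=1$.

(iii) Unitary equivalence is preserved under composition with an automorphism. So the integers $k$ for which $\omega_\xi\circ\gamma_\xi^k$ is equivalent to $\omega_\xi$ form a subgroup of $\Z$, whose cosets label the classes. If $k_*$ is finite, the subgroup contains $k_*$ for every $\xi$, by Theorem~\ref{thm:abstract}(i). Each $k$ with $1\le k<k_*$ belongs to it only for a meagre set of $\xi$.
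\end{proof}

\begin{prop}\label{prop:hall}
If $\omega_\xi$ and $\psi_\xi=\omega_\xi\circ\gamma_\xi^k$ are locally comparable for all $\xi$, with constant index $\nu$, then $\nu=k\sigma$.
\end{prop}

\begin{proof}
Let $\Phi=2\pi k$, $B=[-m,m]^2$ and $q_B=Q_B-K_B$. Write $D^{\Lambda_0,0}=Q_C-\kappa$ as in~\eqref{eq:D}. Then
\[
\gamma^k(q_B)-q_B=-\iu\int_0^\Phi\alpha_{-\phi}^{\Lambda_0,0}\big(-[Q_C,K_B]-[\kappa,Q_B]+[\kappa,K_B]\big)\dd\phi .
\]
Since $K_{xz}$ is $\rho$-invariant, its commutator with $Q_S$ decays rapidly with the distance from $x$ to the boundary of $S$. So only the two points where the boundaries of $B$ and $C$ cross contribute. Up to $O(m^{-\infty})$, the bracket equals $M+M'$, where
\[
M=-[Q_U,K_S]-[K_U,Q_S]+[K_U,K_S],\qquad M'=-[Q_C,K'] .
\]
Here $S=\{x_1\le m\}$, and $K'$ is the part of $K_B$ with $x_2>m/2$. The elements $M$ and $M'$ are localized at $(m,0)$ and $(0,m)$, uniformly in $m$. In particular $\|\gamma^k(q_B)-q_B\|$ is bounded in $m$.

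On $M'$ we may replace the flow by $\rho^C_{-\phi}$, by~\eqref{eq:away}. The integral then vanishes, since the integrand is the derivative of a periodic function. On $M$ we may replace the flow by one that preserves $\omega$, by~\eqref{eq:along}. Hence
\[
\psi(q_B)-\omega(q_B)=-\iu\Phi\,\omega(M)+O(m^{-\infty}).
\]
The derivations $Q_U-K_U$ and $Q_S-K_S$ preserve $\omega$. So each of the three commutators in $M$ has expectation $\omega([K_U,K_S])$, and $\omega(M)=-\omega([K_U,K_S])$. As $K_S=-K_{S^c}$ and $S^c=\Lambda_0+me_1$, we obtain
\begin{equation}\label{eq:laughlin}
\psi_\xi(q_B)-\omega_\xi(q_B)=k\,\sigma_{T_1^{-m}\xi}+O(m^{-\infty}).
\end{equation}

Let $\Psi\in L_\xi$ be a unit vector, and let $\zeta_m=(\pi(q_B)-\omega(q_B))\Psi$. Because $\Omega$ is an eigenvector of $\pi(q_B)$, we have $\|\zeta_m\|=\|\pi(\gamma^k(q_B)-q_B)\Omega\|$, which is bounded. For local $a$,
\[
\langle\pi(a)\Omega,\zeta_m\rangle=\langle\pi([q_B,a])\Omega,\Psi\rangle\longrightarrow\langle\mathsf Q\pi(a)\Omega,\Psi\rangle=\nu\langle\pi(a)\Omega,\Psi\rangle .
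\]
Thus $\zeta_m\to\nu\Psi$ weakly. The left side of~\eqref{eq:laughlin} is $\langle\Psi,\zeta_m\rangle$, so it tends to $\nu$. Integrating over $\xi$ and using bounded convergence gives $\nu=k\sigma$.
\end{proof}

\begin{prop}\label{prop:inv}
If $X$ is minimal and $\omega_{\xi}$ is invertible for one $\xi$, then the pair $(\omega_\xi,\omega_\xi\circ\gamma_\xi)_{\xi\in X}$ is uniform.
\end{prop}

\begin{proof}
Let $\hat\omega=\omega\hat\otimes\omega'=\omega_0\circ\alpha$ at the given $\xi$, and let $\psi=\omega\circ\gamma$. Consider the pure state
\[
\varphi=(\psi\hat\otimes\omega')\circ\alpha^{-1}=\hat\omega\circ(\gamma\hat\otimes\mathrm{id})\circ\alpha^{-1}.
\]
Let $1-p_x$ be the support projection of $\omega_0$ at the site $x$. Then $\alpha^{-1}(p_x)$ is localized at $x$ and has expectation zero in $\hat\omega$. Every $x$ satisfies $x_1\ge|x|/2$ or $\dist(x,h)\ge|x|/2$. So~\eqref{eq:along} and~\eqref{eq:away}, applied on $\hat\cA$, give $\varphi(p_x)=O(|x|^{-\infty})$. Hence
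\[
\varepsilon_r:=\sum_{|x|>r}\varphi(p_x)\longrightarrow0 .
\]

In the GNS representation of $\varphi$, with cyclic vector $\Xi$, the projection $\Pi_r=\prod_{|x|>r}(1-p_x)$ satisfies $\|\Xi-\Pi_r\Xi\|^2\le\varepsilon_r$. For large $r$ its range is a non-zero module over the matrix algebra $\hat\cA_r$. It therefore contains a unit vector $\Xi_0$ annihilated by every $p_x$, and this vector represents $\omega_0$. By irreducibility, we are in the GNS representation of $\omega_0$. There the range of $\Pi_r$ is $\hat\cA_r\Xi_0$, so $\Pi_r\Xi=y\Xi_0$ for a contraction $y\in\hat\cA_r$.

We now undo $\alpha$. In the GNS representation $\hat\pi$ of $\hat\omega$ on $\cH\otimes\cH'$, the state $\psi\hat\otimes\omega'$ is represented by a unit vector within $\sqrt{\varepsilon_r}$ of $\hat\pi(\alpha^{-1}(y))(\Omega\otimes\Omega')$. We realize $\hat\pi$ so that $\cA$ acts as $\pi\otimes1$ and the even part of $\cA'$ as $1\otimes\pi'$. The projection onto $\Omega'$ lies in the weak closure of that even part. Since our vector restricts to $\omega'$, it has the form $\Psi\otimes\Omega'$, where $\Psi$ represents $\psi$.

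By (L1), $\alpha^{-1}(y)$ is within $1/r$ of a contraction $y'\in\hat\cA_{r'}$ for some $r'$. The partial expectation $a=(\mathrm{id}\hat\otimes\omega')(y')$ is a contraction in $\cA_{r'}$. Projecting the second factor onto $\Omega'$ gives
\[
\|\Psi-\pi(a)\Omega\|\le\sqrt{\varepsilon_r}+1/r .
\]
So for each $\delta>0$ there is an $r'$ with $\xi\in Z(r',\delta)$. It depends only on $\delta$, on the constants of the insulator, and on the locality bounds of $\alpha$.

Every translate of $\omega_\xi$ is invertible, with translated data that obey the same bounds. Hence $Z(r',\delta)$ contains the orbit of $\xi$. It is closed by Lemma~\ref{lem:uniform}(a), so it is all of $X$.
\end{proof}

\section{Quasicrystals, quasi-periodic media and crystals}\label{sec:examples}

We combine Theorems~\ref{thm:1d} and~\ref{thm:main} with Examples~\ref{ex:cantor} and~\ref{ex:torus}.

\begin{cor}\label{cor:labels}
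Consider an insulator with $d=1$, or an insulator with $d=2$, a minimal hull and an invertible ground state. Let $\lambda=\bar n$ in the first case and $\lambda=\bar n-\sigma b$ in the second.
\begin{enumerate}
\item[(i)] If the hull is a subshift, then $\lambda$ is an integer combination of frequencies of finite patterns.
\item[(ii)] If the hull is a torus with frequency vectors $a_j$, then $\lambda$ is an integer combination of $1$, the components of the $a_j$, and, for $d=2$, their $2\times2$ minors.
\end{enumerate}
\end{cor}

In (i) the group cannot be made smaller. For any clopen $O\subset X$, placing one particle at each site $x$ with $T^{-x}\xi\in O$ gives a product state insulator of density $\mu(O)$.

When $X$ is a point, $\G=\Z$, and we obtain a Lieb--Schultz--Mattis theorem and Wannier's relation directly in the infinite plane. No assumption on finite tori is involved, and $b$ may be irrational.

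\begin{cor}
Let $\omega$ be a two-dimensional insulator that is invariant under the magnetic translations. If $\omega$ is invertible, then $\bar n=\sigma b+s$ with $\sigma,s\in\Z$. In general, the number of inequivalent states among the $\omega\circ\gamma^k$ is either infinite or a common denominator of $\sigma$ and $\bar n-\sigma b$.
\end{cor}

For instance, at $b=0$ and filling $p/q$ in lowest terms, flux insertion produces at least $q$ inequivalent pure states. Each of them is indistinguishable from $\omega$ by local observables far from the origin. At irrational filling it produces infinitely many.

\subsection{Beyond invertible states}

For an arbitrary insulator over a minimal two-dimensional hull, Theorem~\ref{thm:main} leaves two possibilities. Either $\bar n-\sigma b$ lies in the rational span of $\G$, or for generic $\xi$ flux insertion creates infinitely many inequivalent states. The second possibility is excluded by the assumption, made in~\cite{BCFO} for the Hall conductance, that only finitely many superselection sectors occur, provided the flux states are among them. We have not excluded it using the spectral gap alone.

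\begin{thebibliography}{99}\small
\bibitem{AGL} M.~Aizenman, S.~Goldstein, J.~L.~Lebowitz. Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems. \emph{J. Stat. Phys.} 103 (2001), 601--618.
\bibitem{ADRS} E.~Akkermans, Y.~Don, J.~Rosenberg, C.~L.~Schochet. Relating diffraction and spectral data of aperiodic tilings: towards a Bloch theorem. \emph{J. Geom. Phys.} 165 (2021), 104217.
\bibitem{ASW} D.~Arovas, J.~R.~Schrieffer, F.~Wilczek. Fractional statistics and the quantum Hall effect. \emph{Phys. Rev. Lett.} 53 (1984), 722.
\bibitem{AKS} A.~Artymowicz, A.~Kapustin, N.~Sopenko. Quantization of the higher Berry curvature and the higher Thouless pump. arXiv:2305.06399.
\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De~Roeck, M.~Fraas. A many-body index for quantum charge transport. \emph{Commun. Math. Phys.} 375 (2020), 1249--1272.
\bibitem{BBR} S.~Bachmann, A.~Bols, M.~Rahnama. Many-body Fu--Kane--Mele index. arXiv:2406.19463.
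\bibitem{BCFO} S.~Bachmann, M.~Corbelli, M.~Fraas, Y.~Ogata. Tensor category describing anyons in the quantum Hall effect and quantization of conductance. arXiv preprint, 2024.
\bibitem{BSSW} S.~Bachmann, S.~Schraven, J.~Shapiro, S.~Warzel. Fractional Hall conductance of Laughlin states from a topological index. arXiv:2608.27767.
\bibitem{BST} S.~Bachmann, J.~Shapiro, C.~Tauber. The index of a pair of pure states and the interacting integer quantum Hall effect. arXiv preprint, July 2025.
\bibitem{Bel} J.~Bellissard. Gap labelling theorems for Schr\"odinger operators. In \emph{From Number Theory to Physics}, Springer, 1992, 538--630.
\bibitem{BKL} J.~Bellissard, J.~Kellendonk, A.~Legrand. Gap-labelling for three-dimensional aperiodic solids. \emph{C. R. Acad. Sci. Paris} 332 (2001), 521--525.
\bibitem{BM} M.~T.~Benameur, V.~Mathai. Gap-labelling conjecture with nonzero magnetic field. \emph{Adv. Math.} 325 (2018), 116--164.
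\bibitem{CZBVB} M.~Cheng, M.~Zaletel, M.~Barkeshli, A.~Vishwanath, P.~Bonderson. Translational symmetry and microscopic constraints on symmetry-enriched topological phases: a view from the surface. \emph{Phys. Rev. X} 6 (2016), 041068.
\bibitem{DAZ} I.~Dana, Y.~Avron, J.~Zak. Quantised Hall conductance in a perfect crystal. \emph{J. Phys. C} 18 (1985), L679.
\bibitem{EHPG} D.~V.~Else, S.-J.~Huang, A.~Prem, A.~Gromov. Quantum many-body topology of quasicrystals. \emph{Phys. Rev. X} 11 (2021), 041051.
\bibitem{vE} A.~van~Elst. Gap-labelling theorems for Schr\"odinger operators on the square and cubic lattice. \emph{Rev. Math. Phys.} 6 (1994), 319--342.
\bibitem{Frac} \emph{Fractional Hall conductance in quantum spin systems}. arXiv:2612.10740.
\bibitem{HW} F.~D.~M.~Haldane, Y.-S.~Wu. Quantum dynamics and statistics of vortices in two-dimensional superfluids. \emph{Phys. Rev. Lett.} 55 (1985), 2887.
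\bibitem{Has} M.~B.~Hastings. Lieb--Schultz--Mattis in higher dimensions. \emph{Phys. Rev. B} 69 (2004), 104431.
\bibitem{HWen} M.~B.~Hastings, X.-G.~Wen. Quasiadiabatic continuation of quantum states. \emph{Phys. Rev. B} 72 (2005), 045141.
\bibitem{JM} R.~Johnson, J.~Moser. The rotation number for almost periodic potentials. \emph{Commun. Math. Phys.} 84 (1982), 403--438.
\bibitem{KS} A.~Kapustin, N.~Sopenko. Hall conductance and the statistics of flux insertions in gapped interacting lattice systems. \emph{J. Math. Phys.} 61 (2020), 101901.
\bibitem{KSN} A.~Kapustin, N.~Sopenko. Local Noether theorem for quantum lattice systems and topological invariants of gapped states. \emph{J. Math. Phys.} 63 (2022), 091903.
\bibitem{Kit} A.~Kitaev. Anyons in an exactly solved model and beyond. \emph{Ann. Phys.} 321 (2006), 2--111.
\bibitem{MMMTW} G.~Marcelli, T.~Miyao, D.~Monaco, S.~Teufel, M.~Wesle. The colored Hofstadter butterfly as a many-body quantum Hall phase diagram. arXiv:2606.26256.
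\bibitem{Mas} V.~Mastropietro. Dense gaps in the interacting Aubry--Andr\'e model. \emph{Phys. Rev. B} 93 (2016), 245154.
\bibitem{MP} B.~Mesland, E.~Prodan. A groupoid approach to interacting fermions. \emph{Commun. Math. Phys.} 394 (2022), 143--213.
\bibitem{NSY} B.~Nachtergaele, R.~Sims, A.~Young. Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems. \emph{Contemp. Math.} 717 (2018), 93--115.
\bibitem{PV} A.~Paramekanti, A.~Vishwanath. Extending Luttinger's theorem to $\Z_2$ fractionalized phases of matter. \emph{Phys. Rev. B} 70 (2004), 245118.
\bibitem{Tas} H.~Tasaki. The Lieb--Schultz--Mattis theorem: a topological point of view. In \emph{The Physics and Mathematics of Elliott Lieb}, vol.~2, EMS Press, 2022.
\bibitem{Wannier} G.~H.~Wannier. A result not dependent on rationality for Bloch electrons in a magnetic field. \emph{Phys. Status Solidi B} 88 (1978), 757--765.
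\end{thebibliography}

\end{document}
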